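\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newcommand{\fA}{\mathfrak A}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\Dfin}{\mathcal D_{\mathrm{fin}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\vep}{\varepsilon}
\newcommand{\tL}{\tilde L^{(N)}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\no}[1]{\mathopen{:}\,#1\,\mathclose{:}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

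\title{A short route from lattice fermions to conformal field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Osborne and Stottmeister that the Koo--Saleur approximants of free lattice fermions converge strongly to the Virasoro generators. After one use of the anti-commutation relations, the approximation error on a finite-energy vector is a fixed finite sum whose coefficients tend to zero. The same formula yields an energy bound that is uniform in the lattice spacing. We use it to recover the convergence of conformal correlation functions, with explicit regularity conditions, and to estimate the error for every Virasoro mode. Complex and Majorana fermions, both boundary conditions and Wess--Zumino--Witten currents are covered by one argument.
\end{abstract}

\tableofcontents

\section{Introduction}

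A basic way to construct a quantum field theory is to obtain it as a limit of finite quantum systems. The lattice breaks most spacetime symmetries, and one has to show that they reappear in the limit. For a conformal field theory in $1+1$ dimensions, this means finding lattice operators that converge to generators of the Virasoro algebra,
\begin{align*}
[L_k,L_{k'}]=(k-k')L_{k+k'}+\tfrac{c}{12}(k^3-k)\,\delta_{k+k',0}.
\end{align*}
Koo and Saleur \cite{KS} proposed to build them from the Fourier modes of the lattice energy density. We call the resulting operators \emph{KS approximants}.

Operator-algebraic renormalization \cite{MMST} gives their convergence a precise meaning. The observable algebra $\fA_N$ at lattice spacing $\vep_N$ is embedded in a continuum algebra $\fA_\infty$ by a map $\alpha^N_\infty$. The lattice vacua $\omega_0^{(N)}$ determine a state $\omega_\infty$ on $\fA_\infty$, and all operators are compared in its GNS representation $\{\cH_\infty,\pi_\infty,\Omega\}$. In this setting, Osborne and Stottmeister \cite{OS} proved convergence for massless free fermions, and they applied the result to quantum simulation \cite{OS2}. Our purpose is to simplify the proof.

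\subsection{Main results}

We prove Theorems A, B and C of \cite{OS} and keep their labels. They concern $d$ chiral Majorana fermions, with central charge $c=d/2$, in the Neveu--Schwarz or the Ramond sector. A complex fermion is the case $d=2$. Full definitions are given in the main text.

Let $L_k^{(N)}$ be the chiral KS approximant of either chirality (Definition~\ref{def:KS}), let $\alpha^N_\infty$ be the momentum-cutoff embedding, and put
\begin{align*}
\tL_k=\no{\pi_\infty(\alpha^N_\infty(L_k^{(N)}))},\qquad\text{where}\quad \no{O}=O-(\Omega,O\Omega).
\end{align*}

\begin{letterthm}[Convergence of the Koo--Saleur approximants]\label{thm:A}
The space $\Dfin\subset\cH_\infty$ of finite-energy vectors is a common core for the Virasoro generators $L_k$, and
\begin{align*}
\lim_{N\to\infty}\|(\tL_k-L_k)\phi\|=0\qquad\text{for all }k\in\Z,\ \phi\in\Dfin .
\end{align*}
\end{letterthm}

The limit is Theorem~\ref{thm:conv}, which needs no operator estimates. The core property is Corollary~\ref{cor:core}, and Remark~\ref{rem:error} gives an explicit error bound of order $\vep_N^2$.

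For a smearing function $X=\sum_k\hat X_ke^{ikx}$ we write
\begin{align*}
L(X)=\sum_k\hat X_kL_k,\qquad |X|_q=\sum_k\jb{k}^q|\hat X_k|,\qquad \jb k=1+|k|,
\end{align*}
and we smear lattice operators in the same way. Lattice functions $X_N$ are identified with their trigonometric interpolants. Lemma~\ref{lem:wavelet} shows that the sequences used in \cite{OS}, which come from a sufficiently regular Daubechies scaling function, converge in the norms $|\cdot|_q$.

\begin{letterthm}[Convergence of fermion correlation functions]\label{thm:B}
Let $A_N,B_N\in\fA_N$ converge to $A,B\in\fA_\infty$, for either the wavelet or the momentum-cutoff renormalization group. Let $\sigma^{(N)}_t$ be generated by a KS approximant or a (non-)abelian current, smeared with real functions that converge in $|\cdot|_1$, and let $\sigma_t$ be the corresponding continuum Bogoliubov group. Then, uniformly for $t$ in compact intervals,
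\begin{align*}
\lim_{N\to\infty}\omega_0^{(N)}\big(A_N\sigma^{(N)}_t(B_N)\big)=\omega_\infty\big(A\sigma_t(B)\big).
\end{align*}
\end{letterthm}

This follows from Theorem~\ref{thm:dyn}. The hermitian parts of single modes correspond to the smearing functions $\cos kx$ and $\sin kx$. Semigroups are treated in Remark~\ref{rem:semi}.

\begin{letterthm}[Convergence of Virasoro correlation functions]\label{thm:C}
For $j=1,\dots,n$, let $X_{N,j}\to X_j$ in $|\cdot|_q$. Take either $F(x)=x$ and $q=n+\frac12$, or $F(x)=e^{ix}$, $q=\frac32$ and real smearing functions. Then
\begin{align}\label{eq:C1}
\lim_{N\to\infty}\Big(\Omega,\prod_{j=1}^nF\big(\tL(X_{N,j})\big)\Omega\Big)=\Big(\Omega,\prod_{j=1}^nF\big(L(X_j)\big)\Omega\Big).
\end{align}
For fixed $N$, put $O_j=L^{(N)}(X_{N,j})$, $\omega^{(N)}_\infty=\omega_\infty\circ\alpha^N_\infty$ and $\omega^{(N)}_M=\omega_0^{(N+M)}\circ\alpha^N_{N+M}$. The $N$th term on the left of \eqref{eq:C1} equals
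\begin{align}\label{eq:C2}
\omega^{(N)}_\infty\Big(\prod_{j=1}^nF\big(O_j-\omega^{(N)}_\infty(O_j)\big)\Big)=\lim_{M\to\infty}\omega^{(N)}_M\Big(\prod_{j=1}^nF\big(O_j-\omega^{(N)}_M(O_j)\big)\Big),
\end{align}
and one may equally subtract $\omega^{(N)}_\infty(O_j)$ on the right.
\end{letterthm}

This follows from Theorem~\ref{thm:prod}. Theorems~\ref{thm:A} and~\ref{thm:C} also hold for Wess--Zumino--Witten currents (Section~\ref{sec:wzw}).

\subsection{Comparison with other approaches}

The closest work is \cite{OS}, to which the setting and the three theorems are due. There, convergence is proved for one-particle operators and then lifted to Fock space. Our proof differs in four places.
\begin{itemize}
\item The lift in \cite{OS} uses the theory of implementable Bogoliubov transformations. Each generator is split into four blocks, of which two are estimated strongly and two in Hilbert--Schmidt norm, and the Ramond state is purified first. We replace all of this by the identity \eqref{eq:fold}.
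\item Smeared operators and products need further arguments in \cite{OS}. Here both follow by continuity from one Cauchy--Schwarz estimate (Lemma~\ref{lem:energy}).
\item Self-adjointness is obtained in \cite{OS} from analytic vectors and from a theorem of \cite{CW}. We prove one short lemma that serves in all cases (Lemma~\ref{lem:core}).
\item For wavelets, \cite{OS} uses a multi-scale estimate on products of filters and a separate convergence proof for the generators. Lemmas~\ref{lem:state} and~\ref{lem:wavelet} make both unnecessary.
\end{itemize}
We do not revisit the auxiliary results of \cite{OS} on the representation with $c=0$ and on spin chains.

The ingredients have precedents. Comparing lattice and continuum generators mode by mode on low-lying states goes back to the treatment of the Ising chain in \cite{KS}; see also \cite[Section~6.1]{GJRSV}. Zini and Wang \cite{ZW} carried this out rigorously for Ising anyonic chains, using their own notion of a low-energy scaling limit. It is a textbook fact that normal-ordered bilinears act as finite sums on finite-energy vectors \cite{KR}. Linear energy bounds for the continuum generators are due to Goodman and Wallach \cite{GW}. The approximants do not satisfy the Virasoro relations, so we argue instead in the manner of the $N_\tau$ estimates of constructive field theory \cite{GJ}. Lemma~\ref{lem:core} is the commutator argument of Carpi and Weiner \cite[Section~4]{CW}, who follow Nelson, with a piecewise linear cutoff. Lemma~\ref{lem:state} is an instance of the equivalence of inductive systems studied by van Luijk, Stottmeister and Werner \cite{LSW}, who also formulate convergence of dynamics as preservation of convergent sequences. The domination in Lemma~\ref{lem:wavelet} is the device of Mallat and Cohen from wavelet theory \cite[Section~6.3]{D}. Our contribution is to show that these elementary tools suffice for the theorems of \cite{OS}.

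A different, Euclidean route to the Virasoro algebra of a lattice model uses discrete complex analysis \cite{HKV}.

\subsection{Outline of the article}

Sections~\ref{sec:lattice} and~\ref{sec:scaling} describe the model and its scaling limit. Section~\ref{sec:conf} contains the proof of Theorem~\ref{thm:A} and its extension to smeared generators. Section~\ref{sec:wzw} treats currents. Theorems~\ref{thm:B} and~\ref{thm:C} are proved in Section~\ref{sec:corr}. Only definitions are taken from \cite{OS}.

\section{Lattice fermions in 1+1 dimensions}\label{sec:lattice}

\subsection{The fermion algebras}

We choose units in which the circle has length $2\pi$. The lattice $\Lambda_N$ has $2K_N$ sites, with $K_N=2^NK_0$, and spacing $\vep_N=\pi/K_N$. Fermion momenta lie in $\Gamma=\Z+\frac12$ (Neveu--Schwarz) or $\Gamma=\Z$ (Ramond), and $\Gamma_N=\Gamma\cap[-K_N,K_N)$.

The $C^*$-algebra $\fA_\infty$ is generated by $\Psi^a_r$, with $r\in\Gamma$ and $1\le a\le d$, subject to the canonical anti-commutation relations (CAR)
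\begin{align}\label{eq:car}
(\Psi^a_r)^*=\Psi^a_{-r},\qquad \{(\Psi^a_r)^*,\Psi^b_{r'}\}=\delta_{ab}\delta_{rr'}.
\end{align}
The lattice algebra $\fA_N$ is the matrix algebra with generators $\Psi^a_{N,r}$ and the same relations, with $r$ read modulo $2K_N$. We regard $\Psi_r$ as a column with $d$ entries. Thus $\|\Psi_r\phi\|^2=\sum_a\|\Psi^a_r\phi\|^2$, and $\Psi_r^*w\Psi_{r'}=\sum_{a,b}w_{ab}(\Psi^a_r)^*\Psi^b_{r'}$ for a matrix $w$.

The \emph{one-particle space} $\fh\subset\fA_\infty$ is the closed span of the $\Psi^a_r$. They are orthonormal for the inner product $\{f^*,f'\}$, and $\|f\|_\fh^2\,1=f^*f+ff^*$ gives
\begin{align}\label{eq:norms}
\|f\|\le\|f\|_\fh\le\sqrt2\,\|f\|.
\end{align}
We use the standard fact \cite{A} that an isometry of one-particle spaces which commutes with $*$ extends to an isometric $*$-morphism of the algebras.

\subsection{The Dirac Hamiltonian and its chiral components}

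Let $a_l$ be the normalized Fourier modes of a two-component complex lattice fermion. The massless staggered Dirac Hamiltonian is
\begin{align*}
H^{(N)}_0=\vep_N^{-1}\sum_{l\in\Gamma_N}a_l^*h(l)a_l,\qquad h(l)=(\cos(\vep_Nl)-1)\sigma_x+\sin(\vep_Nl)\sigma_y .
\end{align*}
Note that $h(l)^2=2-2\cos(\vep_Nl)$ is a scalar. The lattice vacuum $\omega_0^{(N)}$ is the gauge-invariant quasi-free state with occupation matrix $\frac12(1-h(l)/|h(l)|)$, taken to be $\frac12$ at $l=0$.

Let $\psi_r$ be the component of $a_r$ with $\sigma_y=1$. Compressing to this component replaces $h(r)$ by $\sin(\vep_Nr)$. Its occupation number is therefore
\begin{align*}
n_N(r)=\tfrac12\big(1-\sign(r)\cos(\tfrac12\vep_Nr)\big),\qquad |r|\le K_N.
\end{align*}
Write $\psi_r=2^{-1/2}(\Psi^1_{N,r}+i\Psi^2_{N,r})$. Since $n_N(r)+n_N(-r)=1$, the vacuum restricts to the quasi-free state on $\fA_N$, for $d=2$, with
\begin{align}\label{eq:2pt}
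\omega_0^{(N)}\big((\Psi^a_{N,r})^*\Psi^b_{N,r'}\big)=\delta_{ab}\delta_{rr'}\,n_N(r),\qquad r,r'\in\Gamma_N.
\end{align}
The same formula defines the vacuum of one Majorana fermion ($d=1$) and of any number of copies. Quasi-free means that odd moments vanish and even moments are Pfaffians of the two-point function.

For the other chirality, let $\psi_r$ be the component of $a_{-r}$ with $\sigma_y=-1$. All formulas are then unchanged, so we omit the chirality from the notation.

\section{Scaling limits of lattice fermions}\label{sec:scaling}

\subsection{Two renormalization groups}

The \emph{momentum-cutoff renormalization group} is given by
\begin{align*}
\alpha^N_\infty(\Psi_{N,r})=\Psi_r,\qquad |r|<K_N.
\end{align*}
In the Ramond sector, the $d$ remaining self-adjoint generators $\Psi^a_{N,K_N}$ are sent to orthonormal self-adjoint combinations of the $\Psi^b_{\pm K_N}$. Their choice will not matter.

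Let $s$ be a real, compactly supported orthonormal scaling function. Its Fourier transform is continuous and satisfies \cite[Chapters~5, 6]{D}
\begin{align}\label{eq:s}
\hat s(0)=1,\qquad \sum_{j\in\Z}|\hat s(\theta+2\pi j)|^2=1,\qquad \hat s(2\theta)=m_0(\theta)\hat s(\theta),
\end{align}
with a trigonometric polynomial $m_0$. The \emph{wavelet renormalization group} is given by
\begin{align*}
\alpha^N_\infty(\Psi_{N,r})=\sum_{r'\in r+2K_N\Z}\overline{\hat s(\vep_Nr')}\,\Psi_{r'}.
\end{align*}

In both cases the $\alpha^N_\infty$ are isometric $*$-morphisms with increasing ranges, and one sets $\alpha^M_N=(\alpha^N_\infty)^{-1}\circ\alpha^M_\infty$. A sequence $A_N\in\fA_N$ \emph{converges} to $A\in\fA_\infty$, written $A_N\to A$, if $\|\alpha^N_\infty(A_N)-A\|\to0$. The condition $\lim_M\limsup_N\|A_N-\alpha^M_N(A_M)\|=0$ used in \cite{OS} is the Cauchy criterion for this convergence.

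\subsection{The scaling limit of the vacua}

Let $\omega_\infty$ be the quasi-free state on $\fA_\infty$ given by \eqref{eq:2pt} with $n_N(r)$ replaced by its limit $\frac12(1-\sign r)$.

\begin{lemma}\label{lem:state}
The two renormalization groups have the same convergent sequences, with the same limits. If $A_N\to A$, then $\omega_0^{(N)}(A_N)\to\omega_\infty(A)$.
\end{lemma}

\begin{proof}
For both groups $\Psi^a_{N,r}\to\Psi^a_r$. In the wavelet case this holds because
\begin{align*}
\|\alpha^N_\infty(\Psi^a_{N,r})-\Psi^a_r\|_\fh^2=2-2\operatorname{Re}\hat s(\vep_Nr)\to0.
\end{align*}
Given $A$ and $\delta>0$, choose a polynomial $P$ in the $\Psi^a_r$ with $\|A-P\|<\delta$. Let $P_N$ be the same expression in the $\Psi^a_{N,r}$. Then $P_N\to P$ for both groups, and $\omega_0^{(N)}(P_N)\to\omega_\infty(P)$ by the Pfaffian formula. If $A_N\to A$ for one group, then $\limsup_N\|A_N-P_N\|\le\delta$. Hence $\|\alpha^N_\infty(A_N)-A\|$ for the other group, and also $|\omega_0^{(N)}(A_N)-\omega_\infty(A)|$, have upper limit at most $2\delta$.
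\end{proof}

Applying the lemma to the sequence $(\alpha^N_{N+M}(O))_M$ shows that $\omega_\infty$ is the scaling limit of the lattice vacua:
\begin{align}\label{eq:flow}
\lim_{M\to\infty}\omega^{(N)}_M(O)=\omega^{(N)}_\infty(O),\qquad O\in\fA_N.
\end{align}
From now on $\alpha^N_\infty$ denotes the momentum-cutoff embedding, and we omit $\pi_\infty$.

\subsection{Finite-energy vectors}

The two-point function of $\omega_\infty$ gives $\Psi_r\Omega=0$ for $r>0$. Let $\Dfin$ be the dense span of the vectors $\Psi^{a_1}_{r_1}\cdots\Psi^{a_n}_{r_n}\Omega$. By the CAR, it is enough to take distinct factors with $r_j\le0$. Such a vector is an eigenvector, with eigenvalue $-\sum_jr_j$, of the conformal Hamiltonian
\begin{align}\label{eq:L0}
L_0=\sum_{r>0}r\,\Psi_r^*\Psi_r .
\end{align}
So $\Dfin$ is the algebraic sum of the finite-dimensional eigenspaces $\cH_E$ of $L_0$, where $E\in\frac12\Z$, and
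\begin{align}\label{eq:grading}
\Psi^a_r\,\cH_E\subset\cH_{E-r},\qquad \cH_E=0\ \text{ for }E<0.
\end{align}

\begin{rem}
Sections~\ref{sec:conf} and~\ref{sec:wzw} use the representation only through \eqref{eq:L0}, \eqref{eq:grading} and $\Omega\in\cH_0$, and they do not need $\dim\cH_E<\infty$. They therefore also apply to other states of the Ramond zero modes, and to the larger Fock spaces of \cite{OS} that carry both chiralities or a doubled Ramond sector.
\end{rem}

\section{Approximation of conformal symmetries}\label{sec:conf}

We label a bilinear that transfers momentum $k$ by the mean $m$ of its two momenta. Sums over $m$ always run through $\Gamma+\frac k2$.

\subsection{The Koo--Saleur approximants}

The energy density assigns half of each hopping term to each of its endpoints. Its Fourier modes are thus
\begin{align*}
H^{(N)}_k=\vep_N^{-1}\sum_{l\in\Gamma_N}a^*_{l+k}\,\tfrac12\big(h(l+k)+h(l)\big)\,a_l .
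\end{align*}
For the chirality $\sigma_y=\pm1$, the Koo--Saleur formula is
\begin{align*}
\tfrac12\Big(H^{(N)}_{\mp k}+\frac{\vep_N}{2\sin(\frac12\vep_Nk)}\,[H^{(N)}_{\mp k},H^{(N)}_0]\Big).
\end{align*}
Take the upper sign; the lower one gives the same result after reflecting the momenta. The coefficient of $a^*_{m-k/2}\,a_{m+k/2}$ in $\vep_N^2[H^{(N)}_{-k},H^{(N)}_0]$ is
\begin{align*}
\tfrac12\big(h(m+\tfrac k2)^2-h(m-\tfrac k2)^2\big)=2\sin(\vep_Nm)\sin(\tfrac12\vep_Nk).
\end{align*}
The denominator cancels, which also defines the formula at $k=0$. Compressing to the chiral component leaves $\sum_m v_N(k,m)\,\psi^*_{m-k/2}\psi_{m+k/2}$, summed over one period, where
\begin{align}\label{eq:v}
v_N(k,m)=\cos^2(\tfrac14\vep_Nk)\,\frac{\sin(\vep_Nm)}{\vep_N}.
\end{align}
The terms of $\psi^*_{m-k/2}\psi_{m+k/2}$ that mix $\Psi^1$ with $\Psi^2$ are even in $m$. They cancel because $v_N$ is odd. What remains is the case $d=2$ of the following definition.

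\begin{defn}[Chiral Koo--Saleur approximants]\label{def:KS}
Let $w_N(k,m)=v_N(k,m)$ if $|m|+\frac12|k|<K_N$, and $w_N(k,m)=0$ otherwise. For $k\in\Z$, put
\begin{align*}
L^{(N)}_{k,\mathrm{per}}&=\tfrac12\sum_{m\bmod 2K_N}v_N(k,m)\,\Psi^*_{N,m-k/2}\Psi_{N,m+k/2},\\
L^{(N)}_{k}&=\tfrac12\sum_{m}w_N(k,m)\,\Psi^*_{N,m-k/2}\Psi_{N,m+k/2}.
\end{align*}
\end{defn}

The second version omits the terms that reach the boundary of the Brillouin zone. This modification is introduced in \cite[Sections~4.2.2, 4.2.4]{OS}, and Theorems A and C of that paper refer to it. Remark~\ref{rem:umklapp} shows that it is necessary. Theorem~\ref{thm:B} holds for both versions.

\subsection{Convergence of the KS approximants}

By the CAR, the bilinears with labels $m$ and $-m$ add up to a scalar:
\begin{align*}
\Psi^*_{m-k/2}\Psi_{m+k/2}+\Psi^*_{-m-k/2}\Psi_{-m+k/2}=d\,\delta_{k,0}.
\end{align*}
For $m>0$ the first of them has zero vacuum expectation, since at least one of $m\pm\frac k2$ is positive. As $w_N$ is odd in $m$, we obtain the first of the formulas
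\begin{align}\label{eq:fold}
\tL_k=\sum_{m>0}w_N(k,m)\,\Psi^*_{m-k/2}\Psi_{m+k/2},\qquad L_k=\sum_{m>0}m\,\Psi^*_{m-k/2}\Psi_{m+k/2}.
\end{align}
The second arises in the same way from the usual definition $L_k=\frac12\sum_m m\no{\Psi^*_{m-k/2}\Psi_{m+k/2}}$ of the free-fermion Virasoro generators on $\Dfin$ \cite[Lecture~3]{KR}.\footnote{In the Ramond sector, the Virasoro relations take their standard form after adding $d/16$ to $L_0$. With that convention, the same constant has to be added to $\tL_0$.}

\begin{thm}[Convergence of the KS approximants]\label{thm:conv}
For all $k\in\Z$ and $\phi\in\Dfin$, we have $\|(\tL_k-L_k)\phi\|\to0$.
\end{thm}

\begin{proof}
Let $\phi\in\cH_E$. By \eqref{eq:grading}, $\Psi_r\phi=0$ for $r>E$. Hence \eqref{eq:fold} gives
\begin{align}\label{eq:diff}
(\tL_k-L_k)\phi=\sum_{0<m\le E-k/2}\big(w_N(k,m)-m\big)\,\Psi^*_{m-k/2}\Psi_{m+k/2}\,\phi .
\end{align}
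This is a finite linear combination of vectors that do not depend on $N$. Each coefficient tends to zero by \eqref{eq:v}.
\end{proof}

\begin{rem}[Necessity of the modification]\label{rem:umklapp}
In the Neveu--Schwarz sector, with $K_N\ge2$, the omitted terms for $k=2$ are
\begin{align*}
\alpha^N_\infty\big(L^{(N)}_{2,\mathrm{per}}-L^{(N)}_2\big)=v_N(2,K_N-\tfrac12)\sum_a\Psi^a_{3/2-K_N}\Psi^a_{1/2-K_N}.
\end{align*}
The coefficient tends to $\frac12$, and both factors are creation operators. So the norm of $\alpha^N_\infty(L^{(N)}_{2,\mathrm{per}})\Omega$ tends to $\frac12\sqrt d$, although $L_2\Omega=0$.
\end{rem}

\subsection{Energy bounds and cores}

Since $|w_N(k,m)|\le|m|$, the next lemma applies to $L_k$ and to every $\tL_k$.

\begin{lemma}[Uniform energy bound]\label{lem:energy}
Let $Q=\sum_{m>0}\Psi^*_{m-k/2}\,w(m)\,\Psi_{m+k/2}$, where the $w(m)$ are $d\times d$ matrices with $\|w(m)\|\le m$. Then $Q$ maps $\cH_E$ to $\cH_{E-k}$ with norm at most $(2+d|k|)^{1/2}(E+|k|)$.
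\end{lemma}

\begin{proof}
Let $\phi\in\cH_E$ and $\phi'\in\cH_{E-k}$ be unit vectors. Suppose first that $k\ge0$, so that $k\le E$. By the Cauchy--Schwarz inequality,
\begin{align*}
|(\phi',Q\phi)|^2\le\Big(\sum_{m>0}m\,\|\Psi_{m-k/2}\phi'\|^2\Big)\Big(\sum_{m>0}m\,\|\Psi_{m+k/2}\phi\|^2\Big).
\end{align*}
The second factor is at most $E$, by \eqref{eq:L0} and $m\le m+\frac k2$. In the first factor, the terms with $m\ge k$ satisfy $m\le2(m-\frac k2)$ and contribute at most $2E$. There are at most $k$ other terms, and they contribute at most $dk^2\le dkE$. Thus $|(\phi',Q\phi)|\le(2+dk)^{1/2}E$. For $k<0$, exchange the roles of $\phi$ and $\phi'$, which replaces $E$ by $E+|k|$.
\end{proof}

\begin{rem}[Error estimate]\label{rem:error}
For all $m>0$ we have $|w_N(k,m)-m|\le\frac14\vep_N^2(m+\frac12|k|)^2\,m$. Below the cutoff this follows from $\sin^2x\le x^2$ and $1-\frac{\sin x}{x}\le\frac16x^2$. At or above the cutoff it follows from $\vep_N(m+\frac12|k|)\ge\pi$. In \eqref{eq:diff} we have $m+\frac12|k|\le E+|k|$, so the lemma gives, for all $N$ and $k$,
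\begin{align*}
\|(\tL_k-L_k)\phi\|\le\tfrac14\vep_N^2\,(2+d|k|)^{1/2}(E+|k|)^3\,\|\phi\|,\qquad\phi\in\cH_E.
\end{align*}
\end{rem}

The following version of the argument in \cite[Section~4]{CW} will be used both on $\cH_\infty$ and on $\fh$.

\begin{lemma}[Cores]\label{lem:core}
Let $\cK=\bigoplus_{E\in\frac12\Z}\cK_E$ be an orthogonal sum of Hilbert spaces, and let $\cD$ be the algebraic sum. For $k\in\Z$, let $T_k$ map each $\cK_E$ to $\cK_{E-k}$ with norm at most $b_k(|E|+\jb k)$, where $b=\sum_k\jb kb_k<\infty$. Define $T=\sum_kT_k$ and $T^\dagger=\sum_kT_k^*$ on $\cD$. Then the closure of $T$ is $(T^\dagger)^*$.
\end{lemma}

\begin{proof}
Both series converge absolutely on $\cD$, and $T\subset(T^\dagger)^*$. For $\lambda>0$, let $\chi_\lambda$ act on $\cK_E$ as the scalar $\chi_\lambda(E)=\max\{0,1-|E|/\lambda\}$. On $\cK_E$ we have $[T_k,\chi_\lambda]=(\chi_\lambda(E)-\chi_\lambda(E-k))T_k$, which vanishes unless $|E|\le\lambda+|k|$. Different $\cK_E$ have orthogonal images, so
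\begin{align*}
\|[T_k,\chi_\lambda]\|\le\min\{1,|k|/\lambda\}\,b_k\,(\lambda+2\jb k)\le3\jb kb_k.
\end{align*}
Hence $[T,\chi_\lambda]$ extends to an operator $C_\lambda$ of norm at most $3b$. For $\phi\in\cK_E$ we have $C_\lambda\phi=(\chi_\lambda(E)-\chi_\lambda)T\phi\to0$ as $\lambda\to\infty$. Therefore $C_\lambda\to0$ strongly.

Now let $\xi$ be in the domain of $(T^\dagger)^*$. Then $\chi_\lambda\xi\in\cD$, and pairing with vectors of $\cD$ shows that $T\chi_\lambda\xi=\chi_\lambda(T^\dagger)^*\xi+C_\lambda\xi$. So $\chi_\lambda\xi\to\xi$ and $T\chi_\lambda\xi\to(T^\dagger)^*\xi$.
\end{proof}

\begin{cor}\label{cor:core}
If $|X|_{3/2}<\infty$, the closure of $L(X)$ on $\Dfin$ is $L(\overline X)^*$. In particular, $\Dfin$ is a core for $L_k$ on its maximal domain, and $L(X)$ is essentially self-adjoint on $\Dfin$ for real $X$.
\end{cor}

\begin{proof}
By \eqref{eq:fold}, $L_k^*=L_{-k}$ on $\Dfin$. By Lemma~\ref{lem:energy}, we may take $T_k=\hat X_kL_k$ and $b_k=(2+d|k|)^{1/2}|\hat X_k|$ in Lemma~\ref{lem:core}.
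\end{proof}

This completes the proof of Theorem~\ref{thm:A}. We denote the closure of $L(X)$ by the same symbol.

\subsection{Smeared KS approximants}

For a function $X_N$ on $\Lambda_N$, put $\hat X_{N,k}=\frac1{2K_N}\sum_{x\in\Lambda_N}e^{-ikx}X_N(x)$ for integers $-K_N\le k<K_N$, and $\hat X_{N,k}=0$ otherwise. A smearing function is called \emph{real} if $\hat X_{-k}=\overline{\hat X_k}$ for all $k$. The smeared lattice operators are then self-adjoint.\footnote{For a real-valued function on $\Lambda_N$, only the unpaired coefficient $\hat X_{N,-K_N}$ can violate this condition. It vanishes for the wavelet refinements below, because $m_0(\pi)=0$. For any sequence converging in $|\cdot|_2$, it contributes an operator $R_N$ with $\|R_N\|=O(K_N^2|\hat X_{N,-K_N}|)\to0$. Since $\|e^{it(G+R_N)}-e^{itG}\|\le e^{|t|\|R_N\|}-1$ for self-adjoint $G$, Theorems~\ref{thm:B} and~\ref{thm:C} hold for such sequences as well.} For $p\ge0$, let $\cH^p$ be the domain of $L_0^p$ with the norm $\|\phi\|_p=\|(1+L_0)^p\phi\|$.

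\begin{thm}[Convergence of smeared KS approximants]\label{thm:smeared}
If $X_N\to X$ in $|\cdot|_{p+3/2}$ and $\phi_N\to\phi$ in $\cH^{p+1}$, then $\tL(X_N)\phi_N\to L(X)\phi$ in $\cH^p$.
\end{thm}

\begin{proof}
The operator $\tL_k$ sends different eigenspaces of $L_0$ to orthogonal ones, and $1+E+|k|\le\jb k(1+E)$. So Lemma~\ref{lem:energy} gives, after summing over $k$,
\begin{align*}
\|\tL(Y)\xi\|_p\le(2+d)^{1/2}\,|Y|_{p+3/2}\,\|\xi\|_{p+1},
\end{align*}
and the same bound holds for $L(Y)$. These bilinear maps are thus bounded uniformly in $N$. By density, it suffices to treat $X_N=X=e^{ikx}$ and $\phi_N=\phi\in\cH_E$. This case is Theorem~\ref{thm:conv}, because the difference lies in $\cH_{E-k}$.
\end{proof}

It remains to check that the smearing functions of \cite{OS} converge in our norms. For a function $Y$ on $\Lambda_M$, put $y_k=\frac1{2K_M}\sum_{x\in\Lambda_M}e^{-ikx}Y(x)$ for all $k\in\Z$. The wavelet refinements $S^M_NY$ on $\Lambda_N$ and $S^M_\infty Y$ on the circle are defined by the Fourier coefficients
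\begin{align*}
y_k\prod_{j=M+1}^Nm_0(\vep_jk)\quad(-K_N\le k<K_N)\qquad\text{and}\qquad y_k\,\hat s(\vep_Mk)\quad(k\in\Z).
\end{align*}

\begin{lemma}\label{lem:wavelet}
If $s\in C^\alpha(\R)$ is a Daubechies scaling function with $\alpha>q+\frac12$, then $S^M_NY\to S^M_\infty Y$ in $|\cdot|_q$.
\end{lemma}

\begin{proof}
The Daubechies filter of order $\nu$ satisfies \cite[Section~6.1]{D}
\begin{align*}
|m_0(\theta)|^2=\cos^{2\nu}(\tfrac\theta2)\sum_{j=0}^{\nu-1}\tbinom{\nu-1+j}{j}\sin^{2j}(\tfrac\theta2)\ \ge\ \cos^{2\nu}(\tfrac\theta2).
\end{align*}
Iterating \eqref{eq:s} gives $|\hat s(\theta)|\ge|\frac{\sin(\theta/2)}{\theta/2}|^\nu\ge(2/\pi)^\nu$ for $|\theta|\le\pi$. It also shows that, for $-K_N\le k<K_N$, the $k$th coefficient of $S^M_NY$ is that of $S^M_\infty Y$ divided by $\hat s(\vep_Nk)$. This divisor is bounded below and tends to $1$. Finally, $S^M_\infty Y$ is a finite combination of periodized translates of $s(\cdot/\vep_M)$. It thus lies in every Sobolev space of order less than $\alpha$, so $|S^M_\infty Y|_q<\infty$. Dominated convergence applies.
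\end{proof}

More generally, \cite{OS} allows sequences with $\lim_M\limsup_N\|X_N-S^M_NX_M\|=0$ in a Sobolev norm of sufficiently high order. Any order greater than $q+\frac12$ controls $|\cdot|_q$. The lemma then gives $\lim_M\limsup_N|X_N-S^M_\infty X_M|_q=0$. Hence $X_N$ is Cauchy in $|\cdot|_q$, with limit $X=\lim_MS^M_\infty X_M$.

\section{Approximation of Wess--Zumino--Witten currents}\label{sec:wzw}

Let $\tau=\tau^*=-\tau^{T}$ be a $d\times d$ matrix. The associated current has modes
\begin{align*}
J_k=\tfrac12\sum_m\no{\Psi^*_{m-k/2}\,\tau\,\Psi_{m+k/2}}.
\end{align*}
Through $\mathfrak u(D)\subset\mathfrak{so}(2D)$, this includes the abelian and non-abelian currents of $D$ complex fermions. Replacing $v_N(k,m)$ by $\tau$ in Definition~\ref{def:KS} defines the modes $J^{(N)}_{k,\mathrm{per}}$ of the on-site lattice current and their modified versions $J^{(N)}_k$. Put $\tilde J^{(N)}_k=\no{\alpha^N_\infty(J^{(N)}_k)}$.

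Since $\tau$ is antisymmetric, the terms with labels $m$ and $-m$ are equal. So \eqref{eq:fold} holds with the weight $\tau$, apart from a possible term $m=0$ of norm at most $d\|\tau\|$. As in \eqref{eq:diff}, it follows that $\tilde J^{(N)}_k=J_k$ on $\cH_E$ once $K_N>E+|k|$. Moreover, $\|\tau\|\le2m\|\tau\|$ for every label $m>0$. By Lemma~\ref{lem:energy}, both $\tilde J^{(N)}_k$ and $J_k$ map $\cH_E$ to $\cH_{E-k}$ with norm at most $C\jb k^{1/2}(E+\jb k)$, where $C$ depends only on $d$ and $\tau$.

Together with $J_k^*=J_{-k}$ on $\Dfin$, these are the only properties used in Corollary~\ref{cor:core}, Theorem~\ref{thm:smeared} and Theorem~\ref{thm:prod} below. These statements therefore hold for currents.

\section{Approximation of correlation functions}\label{sec:corr}

We use the following standard fact \cite[Theorems~VIII.21 and~VIII.25(a)]{RS}.
\begin{itemize}
\item[$(\ast)$] If bounded self-adjoint operators $T_N$ converge to a self-adjoint operator $T$ on every vector of a core of $T$, then $e^{iT_N}\to e^{iT}$ strongly.
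\end{itemize}

\paragraph{Fermion correlation functions.}
Let $X_N\to X$ in $|\cdot|_1$, with all functions real. Let $G_N$ be either version of the KS approximant smeared with $X_N$, and put $\sigma^{(N)}_t=\Ad e^{itG_N}$. The CAR give $[L_k,\Psi_r]=-(r+\frac k2)\Psi_{r+k}$, so the continuum one-particle generator is
\begin{align}\label{eq:g}
g\Psi_r=-\sum_k\hat X_k\,(r+\tfrac k2)\,\Psi_{r+k}.
\end{align}
For a current, $r+\frac k2$ is replaced by $\tau$. Finite sums of such generators are also allowed, which covers smearing functions with values in a Lie algebra.

Apply Lemma~\ref{lem:core} to $\fh$, with $\cK_E$ spanned by the $\Psi^a_{-E}$ and $b_k$ a multiple of $|\hat X_k|$. It shows that $g$ is essentially self-adjoint on the span of the $\Psi^a_r$. Since $(gf)^*=-g(f^*)$, the unitaries $e^{itg}$ commute with $*$. They extend to the Bogoliubov group $\sigma_t$ of $\fA_\infty$.

\begin{thm}[Convergence of the dynamics]\label{thm:dyn}
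If $t_N\to t$ and $B_N\to B$, then $\sigma^{(N)}_{t_N}(B_N)\to\sigma_t(B)$.
\end{thm}

\begin{proof}
The commutator $g_N=[\alpha^N_\infty(G_N),\,\cdot\,]$ is a finite-rank operator on $\fh$. It is self-adjoint, because $e^{itg_N}$ is the restriction of the automorphism $\Ad e^{it\alpha^N_\infty(G_N)}$ and so preserves anti-commutators. For $|r|<K_N$, the CAR give
\begin{align*}
g_N\Psi_r=-\sum_k\hat X_{N,k}\,u_N(k,r+\tfrac k2)\,\alpha^N_\infty(\Psi_{N,r+k}),
\end{align*}
where $u_N$ is the weight that defines $G_N$: it is $v_N$ or $\tau$, with or without the cutoff.

Fix $r$. The weight is $O(\jb k)$ uniformly in $N$, and the entries of the last factor are unit vectors in $\fh$. Replacing $\hat X_{N,k}$ by $\hat X_k$ therefore changes the sum by $O(|X_N-X|_1)$. After this replacement, the sum tends to \eqref{eq:g} by dominated convergence.

By $(\ast)$, $e^{it_Ng_N}\to e^{itg}$ strongly on $\fh$. By \eqref{eq:norms}, the automorphisms $\Ad e^{it_N\alpha^N_\infty(G_N)}$ converge to $\sigma_t$ in norm on each generator, and hence on each element of $\fA_\infty$. They are isometric, so their values at $\alpha^N_\infty(B_N)$ tend to $\sigma_t(B)$.
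\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:state}, we may use the momentum-cutoff renormalization group. Let $t_N\to t$. Theorem~\ref{thm:dyn} gives $A_N\sigma^{(N)}_{t_N}(B_N)\to A\sigma_t(B)$, and Lemma~\ref{lem:state} gives convergence of the expectation values. The sequence $t_N$ was arbitrary and the limit is continuous in $t$, so the convergence is uniform on compact intervals.
\end{proof}

\begin{rem}[Semigroups]\label{rem:semi}
For complex smearing functions, $\sigma^{(N)}_t=e^{itG_N}(\cdot)e^{-itG_N}$ is multiplicative but need not be isometric. Suppose that the closure of $ig$ generates a strongly continuous semigroup and that $\|e^{itg_N}\|\le Ce^{\beta t}$ for $t\ge0$, uniformly in $N$. These hypotheses are those of the semigroup convergence theorem invoked in \cite{OS}. They are automatic for currents, where the $g_N$ are uniformly bounded. Under them, convergence of the generators on a core implies strong convergence of the semigroups, locally uniformly in $t\ge0$ \cite[Theorem~III.4.8]{EN}. With this in place of $(\ast)$, the proof above gives Theorem~\ref{thm:B} when $B_N$ is a fixed polynomial in convergent fields, such as $\alpha^M_N(B_M)$. If the norms of the $\sigma^{(N)}_t$ are bounded uniformly in $N$ and locally in $t$, the result extends by density to all convergent $B_N$.
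\end{rem}

\paragraph{Virasoro correlation functions.}
The products in Theorem~\ref{thm:C} converge already as vectors.

\begin{thm}[Convergence of products]\label{thm:prod}
Under the hypotheses of Theorem~\ref{thm:C}, for every $\phi\in\Dfin$,
\begin{align*}
\prod_{j=1}^nF\big(\tL(X_{N,j})\big)\,\phi\ \longrightarrow\ \prod_{j=1}^nF\big(L(X_j)\big)\,\phi .
\end{align*}
\end{thm}

\begin{proof}
For $F(x)=x$, apply Theorem~\ref{thm:smeared} to the factors from right to left, with $p=n-1,\dots,0$. For $F(x)=e^{ix}$, each factor converges strongly, by Theorem~\ref{thm:smeared} with $p=0$, Corollary~\ref{cor:core} and $(\ast)$. Products of strongly convergent unitaries converge strongly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Taking $\phi=\Omega$ gives \eqref{eq:C1}. By definition, $\tL(X_{N,j})$ is the image of $O_j-\omega^{(N)}_\infty(O_j)$ under the $*$-morphism $\pi_\infty\circ\alpha^N_\infty$. This identifies the $N$th term in \eqref{eq:C1} with the left side of \eqref{eq:C2}. By \eqref{eq:flow}, the subtracted constants converge as $M\to\infty$, so the product on the right of \eqref{eq:C2} converges in norm. A second use of \eqref{eq:flow} proves \eqref{eq:C2}, for either choice of the constants.
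\end{proof}

\end{document}
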